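\documentclass[pra,aps,twocolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,hyperref}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Seeding crystallization in time without attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous time crystal can seed oscillations in subsystems that are static on their own. In the original seeding model, however, the induced amplitude vanishes as the number of subsystems grows. We prove that with a unidirectional bath, one seed sustains oscillations of undiminished amplitude in arbitrarily many subsystems. In the thermodynamic limit we find the seeded motion in closed form, for arbitrary disorder in the subsystem sizes, and show that it is reached from almost every initial state. A distance-independent amplitude bound also holds for arbitrarily weak coupling to the seed. At finite atom number we construct the exact attractor of the master equation for subsystems of pairwise equal size. It is reached in a time at most linear in the length of the chain, and its stationary local correlation functions are exactly independent of the distance from the seed. Finally, we show that detuned time crystals in this model synchronize only through seeding.
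\end{abstract}
\maketitle

\textit{Introduction.---}
A driven ensemble of collectively decaying atoms oscillates indefinitely in the thermodynamic limit once the drive exceeds the decay \cite{drummond,iemini,carollo}. Hajdu\v{s}ek, Solanki, Fazio and Vinjanampathy \cite{seeding} showed that such a \emph{continuous time crystal} (CTC) can pass its oscillations to ensembles that are below threshold. They derived a critical coupling for two ensembles and studied larger networks numerically. There the seeded amplitude decreased with the number of ensembles.

Later work on coupled CTCs has addressed synchronization outside the symmetric subspace \cite{exotic}, thermodynamics \cite{paulino}, nonreciprocal coupling of two species \cite{nadolny}, sensing with two cascaded ensembles \cite{cabot,jirasek}, and the entanglement of a seed with one partner \cite{jafari}; see Ref.~\cite{review} for a review. To our knowledge, a basic property of ordinary seeding has not been established for CTCs. A seed crystal orders an unlimited amount of material, and the order is as strong far from the seed as next to it. Can a time crystal do the same?

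We prove that it can, both in the thermodynamic limit and for the full quantum dynamics. We keep the subsystems of Ref.~\cite{seeding} and let the bath that connects them carry light in one direction only.

Our methods have several precedents. Undistorted propagation through an absorber, and its description by B\"acklund transformations and conservation laws, is the subject of self-induced transparency \cite{mccall,crisp,lamb}. Atoms coupled to a unidirectional field are solvable by the Bethe ansatz \cite{rupasov}. Stannigel, Rabl and Zoller \cite{stannigel} built steady states of cascaded qubits from dark pairs and from unitaries that exchange detunings; see also Ref.~\cite{ramos}. Cabot, Carollo and Lesanovsky \cite{cabot} found the dark state of two identical cascaded CTCs. The step taken here is to exchange ensembles of \emph{different size}. This carries an oscillating seed through any number of static ensembles.

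\textit{Seeding without attenuation.---}
We first specify what is to be shown. Consider a seed, $\alpha=0$, and $n$ targets, $\alpha=1,\dots,n$. Subsystem $\alpha$ contains $N_\alpha$ atoms with collective spin $S_\alpha=N_\alpha/2$. As in Ref.~\cite{seeding},
\begin{align}
\dot\rho&=\mathcal L\rho=\sum_\alpha L_\alpha\rho+L_{\rm int}\rho,\label{eq:general}\\
L_\alpha\rho&=-i[\Omega_\alpha\hat S^x_\alpha,\rho]+\frac{\kappa_\alpha}{S_\alpha}\mathcal D[\hat S^-_\alpha]\rho,\nonumber
\end{align}
with $\mathcal D[\hat O]\rho=\hat O\rho\hat O^\dagger-\frac12\{\hat O^\dagger\hat O,\rho\}$. Only the seed has $\Omega_\alpha>\kappa_\alpha$.

In the thermodynamic limit, we call seeding \emph{unattenuated} if the oscillation amplitude of $\mathbf m_\alpha=\langle\hat{\mathbf S}_\alpha\rangle/S_\alpha$ has a positive lower bound independent of $n$ and of the target's position. At finite size even an isolated seed dephases. There we require that the stationary time correlations of a target do not degrade with its distance from the seed.

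The reciprocal coupling of Ref.~\cite{seeding}, a global decay channel of strength $\Gamma$, fails the first test. For identical targets, with all atoms initially in the ground state, the long-time range of $m^y_\alpha$ is smaller than $2/n$. This holds for every seed drive and every $\Gamma$, even if $\Gamma$ grows with $n$ (see Appendix~\ref{app:reciprocal}).

\textit{Model.---}
Let all ensembles be driven resonantly with the same strength $\Omega>0$. They decay at a single-atom rate $\gamma$ into a unidirectional waveguide, with the seed placed first. Then $\kappa_\alpha=\gamma S_\alpha$ and \cite{gardiner}
\begin{equation}
L_{\rm int}\rho=-\gamma\sum_{\alpha<\beta}\left([\hat S^+_\beta,\hat S^-_\alpha\rho]+[\rho\hat S^+_\alpha,\hat S^-_\beta]\right).
\label{eq:int}
\end{equation}
This interaction is a combination of collective decay and coherent exchange (see Appendix~\ref{app:master}). The seed differs from the targets only in having fewer atoms, so that $\kappa_0<\Omega<\kappa_\alpha$ for $\alpha\geq1$. Define
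\begin{equation}
\omega=\sqrt{\Omega^2-\kappa_0^2},\qquad \mu_\alpha=\sqrt{\kappa_\alpha^2-\Omega^2}.
\end{equation}

We start with the thermodynamic limit, $\gamma\to0$ at fixed $\kappa_\alpha$. The vectors $\bs_\alpha=\kappa_\alpha\mathbf m_\alpha$ have length $\kappa_\alpha$ and obey
\begin{align}
\dot\bs_\alpha&=[\be_z\times(\bs_\alpha-\bp_\alpha)]\times\bs_\alpha,\label{eq:mf}\\
\bp_0&=\Omega\be_y,\qquad \bp_{\alpha+1}=\bp_\alpha-2\bs^\perp_\alpha .\nonumber
\end{align}
Here $\perp$ denotes projection on the $xy$ plane, and $\bp_\alpha$ is the field arriving at subsystem $\alpha$. Without the seed, the chain comes to rest from almost every initial state.

The seed moves with frequency $\omega$ on a circle that lies in a vertical plane through the point $\Omega\be_y$. If this plane makes an angle $\varphi$ with the $yz$ plane, then
\begin{equation}
s^z_0=-2\omega\sum_{l\geq1}\epsilon^l\sin l(\omega t+\phi),\quad
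\epsilon^2=\frac{\Omega\cos\varphi-\omega}{\Omega\cos\varphi+\omega}.
\label{eq:seed}
\end{equation}
The parameter $\epsilon$ is positive except at the two fixed points of the seed. Set $\delta_\alpha=\arctan(\omega/\mu_\alpha)$ and $t_\alpha=(2/\omega)\sum_{\beta=1}^\alpha\delta_\beta$, with $t_0=0$.

\textbf{Result 1.} \emph{For every $n$ and all $\kappa_1,\dots,\kappa_n>\Omega>\kappa_0$, and for every motion of the seed, Eq.~(\ref{eq:mf}) has the solution}
\begin{align}
s^z_\alpha(t)&=-\mu_\alpha+s^z_0(t-t_\alpha)-s^z_0(t-t_{\alpha-1}),\label{eq:wave}\\
\bs^\perp_\alpha(t)&=(-1)^\alpha\left[\bs^\perp_0(t-t_\alpha)+\bs^\perp_0(t-t_{\alpha-1})-\Omega\be_y\right].\nonumber
\end{align}
\emph{The targets approach it exponentially from almost every initial condition, and in particular when all atoms start in the ground state. The fundamental harmonic of $m^z_\alpha$ has amplitude}
\begin{equation}
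A_\alpha=\frac{4\epsilon\,\omega^2}{\kappa_\alpha\sqrt{\kappa_\alpha^2-\kappa_0^2}}.
\label{eq:amplitude}
\end{equation}

The proof is in Appendix~\ref{app:thermo}. The amplitude does not depend on $n$, on the position of the target, or on the sizes of the other targets. The reason is that each target passes on the entire nonlinear waveform, with only a delay and a change of sign,
\begin{equation}
\bp_{\alpha+1}(t)=-\bp_\alpha(t-2\delta_\alpha/\omega).
\label{eq:delay}
\end{equation}
The seeded state is thus a traveling wave locked to the seed.

The oscillations are large. Starting from the ground state, target $\alpha$ eventually swings through the angle
\begin{equation}
\Delta\theta_\alpha=4\arcsin(N_0/N_\alpha).
\label{eq:swing}
\end{equation}
The ratios used for large networks in Ref.~\cite{seeding} are $\Omega/\kappa_0=1.2$ and $\Omega/\kappa_\alpha=0.9$. With these, $\Delta\theta_\alpha\approx194^\circ$ and $A_\alpha\approx0.80$ for every target, although the seed holds a vanishing fraction of the atoms as $n\to\infty$.

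Unattenuated seeding does not require the seed to be matched to the targets. Suppose only that the first target receives a field $\bp_1=E(t)\be_y$, where $E$ is smooth and nonconstant with least period $T$. An example is $E=\Omega-\Gamma m^y_0(t)$. It is produced by a CTC with its own drive and decay rate, started in its ground state and coupled with an arbitrarily small strength $\Gamma$. Let bars and $\Var$ denote averages and variances over time.

\textbf{Result 2.} \emph{Let $\max|E|<\kappa_\alpha$ for all targets. From almost every initial condition, each target approaches a motion $\mathbf m_\alpha=(0,\sin\theta_\alpha,-\cos\theta_\alpha)$ with $\theta_\alpha$ of least period $T$. With $v=\Var(E)$, it satisfies}
\begin{gather}
\overline{\dot\theta_\alpha^2}+\kappa_\alpha^2\Var(\sin\theta_\alpha)=v,\label{eq:sumrule}\\
\sqrt{\Var(\theta_\alpha)}\geq\frac{v}{M+\kappa_\alpha\sqrt v},\label{eq:lower}
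\end{gather}
\emph{where $M=\big(\overline{\dot E^2}\big)^{1/2}+\frac T4\big(\overline{E^2}\big)^{3/2}$.}

The waveform may now change along the chain. However, its power is conserved and cannot escape to high harmonics (see Appendix~\ref{app:general}).

We now turn to finite size, with the interaction of Eq.~(\ref{eq:int}). Let the targets form consecutive pairs of equal size, $S_{2k-1}=S_{2k}$. Different pairs may have different sizes. Any number of identical targets is covered, since adding one at the end does not affect the others.

An isolated pair has the dark state \cite{stannigel,cabot}
\begin{equation}
|D_k\rangle\propto(i\Omega+\gamma\hat S^-_{2k-1})^{-1}|0\rangle,
\label{eq:dark}
\end{equation}
where $|0\rangle$ is the singlet of the pair. Let $\hat R_{\alpha\beta}$ act as $(-1)^{S_\alpha+S_\beta-J}$ on states in which subsystems $\alpha$ and $\beta$ have total spin $J$. We embed the Hilbert space of the seed in that of the chain by the isometry
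\begin{equation}
\hat V|\psi\rangle=\hat R_{01}\hat R_{02}\cdots\hat R_{0n}\,|\psi\rangle|D_1\rangle\cdots|D_{n/2}\rangle .
\label{eq:V}
\end{equation}

\textbf{Result 3.} \emph{For all atom numbers and every even $n$, the following hold.}

\emph{(a) If $\dot\sigma=L_0\sigma$, then $\rho(t)=\hat V\sigma(t)\hat V^\dagger$ solves the master equation of the chain.}

\emph{(b) For every initial state,}
\begin{equation}
1-\Tr[\hat V\hat V^\dagger\rho(t)]\leq e^{an-\nu t},
\label{eq:front}
\end{equation}
\emph{where $a,\nu>0$ depend only on $\Omega$, $\gamma$ and an upper bound on the target sizes. The steady state $\rho_\infty$ is unique.}

\emph{(c) In $\rho_\infty$, all time-ordered correlation functions of pair $k$ equal those it would have directly behind the seed, with every other target removed.}

The proof is in Appendix~\ref{app:finite}. After a time of order $n$, the entire chain is therefore an isometric copy of one CTC. The intervening ensembles add no damping or noise to the correlations of a distant target.

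These correlations show time-crystalline order. Let $\hat X$ be $\hat S^z_\alpha/S_\alpha$ minus its stationary mean, and let $C_\alpha(t)=\frac12\Tr[\hat Xe^{t\mathcal L}\{\hat X,\rho_\infty\}]$. For $\kappa_0<\Omega<\kappa_\alpha$, Appendix~\ref{app:corr} shows that
\begin{equation}
\lim_{\gamma\to0}C_\alpha(t)=\frac{8\omega^2}{\kappa_\alpha^2}\sum_{l\geq1}\langle\epsilon^{2l}\rangle_\varphi\sin^2(l\delta_\alpha)\cos l\omega t .
\label{eq:corr}
\end{equation}
The average is uniform over $|\varphi|\leq\arcsin(\kappa_0/\Omega)$, and the $l=1$ coefficient is positive. By Result 3(c), Eq.~(\ref{eq:corr}) holds however fast $n$ and the distance from the seed grow as $\gamma\to0$. The limits of long distance and large atom number commute.

\textit{Synchronization.---}
Reference~\cite{seeding} found numerically that widely detuned CTCs lock more easily than similar ones, and attributed this to seeding. Here the connection can be made exact.

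\textbf{Result 4.} \emph{If the $\kappa_\alpha$ are all distinct, with any number of them below $\Omega$, a smooth invertible change of variables turns Eq.~(\ref{eq:mf}) into the equations of $n+1$ uncoupled subsystems with the same $\Omega$ and $\kappa_\alpha$.}

The change of variables is given in Appendix~\ref{app:thermo}. Consider a CTC $A$ followed by a subsystem $B$, with detuning $\kappa_B-\kappa_A>0$. If $\kappa_B<\Omega$, the phases of the two decoupled motions advance at the bare frequencies $(\Omega^2-\kappa_{A,B}^2)^{1/2}$. There is no frequency pulling, and no attracting locked state of any order, however small the detuning. If instead
\begin{equation}
\kappa_B-\kappa_A>\Omega-\kappa_A,
\end{equation}
then $B$ locks to $A$ by Result 1. Synchronization thus requires a minimum detuning, which grows with the drive. This matches the trend observed in Ref.~\cite{seeding}.

\textit{Conclusions.---}
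One time crystal can impose oscillations of order one on an unlimited number of static ensembles. In place of an amplitude of order $1/n$, we obtained an amplitude that is independent of $n$ and known in closed form. The absence of attenuation is an exact property of the quantum master equation, and it survives disorder in the atom numbers.

Our proofs assume resonant targets with a common single-atom decay rate, and a waveguide without loss or backscattering. Results 1--4 do not apply to the reciprocal coupling of Ref.~\cite{seeding}, and we have not determined how far the order extends when these assumptions are slightly violated. Result 3 holds for as few as one seed atom and two atoms per target. Cascaded networks of the kind recently built with qubits \cite{yang} may therefore offer a way to test it.

\appendix
\onecolumngrid

\section{Master equation}
\label{app:master}

Let $\hat{\mathbf S}=\sum_\alpha\hat{\mathbf S}_\alpha$. Expanding the commutators in Eq.~(\ref{eq:int}) gives
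\begin{gather}
\mathcal L\rho=-i[\hat H,\rho]+\gamma\mathcal D[\hat S^-]\rho=\hat G\rho+\rho\hat G^\dagger+\gamma\hat S^-\rho\hat S^+,\\
\hat H=\Omega\hat S^x+\gamma\sum_{\alpha<\beta}(\hat{\mathbf S}_\alpha\times\hat{\mathbf S}_\beta)^z,\qquad
\hat G=-i\Omega\hat S^x-\frac\gamma2\sum_\alpha\hat S^+_\alpha\hat S^-_\alpha-\gamma\sum_{\alpha<\beta}\hat S^+_\beta\hat S^-_\alpha .
\label{eq:HG}
\end{gather}
Let $\hat X$ act on a block of consecutive subsystems with total spin $\hat{\mathbf P}$, and let $\hat{\mathbf S}_<$ be the total spin upstream of the block. The adjoint of Eq.~(\ref{eq:int}) gives
\begin{equation}
\mathcal L^\dagger\hat X=\mathcal L^\dagger_{\rm block}\hat X+\gamma\left([\hat P^+,\hat X]\hat S^-_<+\hat S^+_<[\hat X,\hat P^-]\right).
\label{eq:heis}
\end{equation}
In particular, no subsystem is affected by those downstream.

The thermodynamic limit at fixed $n$ is standard \cite{benatti,carollo}, and we recall the form we need. Put $\hat\bs_\alpha=\gamma\hat{\mathbf S}_\alpha$. By Eq.~(\ref{eq:heis}), $\mathcal L^\dagger\hat\bs_\alpha$ is the right-hand side of Eq.~(\ref{eq:mf}), up to ordering terms of norm $O(\gamma)$. For example, $\mathcal L^\dagger\hat s^-_\alpha=\hat s^z_\alpha(i\Omega+\hat s^-_\alpha+2\hat s^-_<)$. For polynomials $\hat X,\hat Y$ in the $\hat\bs_\alpha$,
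\begin{equation}
\mathcal L^\dagger(\hat X\hat Y)-(\mathcal L^\dagger\hat X)\hat Y-\hat X\mathcal L^\dagger\hat Y=\gamma[\hat S^+,\hat X][\hat Y,\hat S^-]=O(\gamma).
\end{equation}
Expectations of polynomials agree with their averages over the Husimi distribution, up to errors that vanish uniformly in the state \cite{lieb}. They are also uniformly Lipschitz in time. Every limit point of the Husimi distributions therefore solves the continuity equation of the smooth flow (\ref{eq:mf}), whose solution is unique. Hence, if the initial states converge to a classical distribution, the states at time $t$ converge to its image under this flow.

For the weakly coupled seed of Result 2, give the seed its own $\Omega_0$ and $\kappa_0$, and replace $\gamma$ by $\Gamma/2S_0$ in the terms of Eq.~(\ref{eq:int}) with $\alpha=0$. This describes a seed that emits a fraction $\Gamma^2/(4\gamma S_0\kappa_0)\leq1$ of its light into the waveguide. The same limit then gives $\bp_1=\Omega\be_y-\Gamma\mathbf m^\perp_0$.

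\section{Thermodynamic limit}
\label{app:thermo}

Define the bilinear map $\mathbf B(\bs,\mathbf h)=(\be_z\times\mathbf h)\times\bs=s^z\mathbf h-(\bs\cdot\mathbf h)\be_z$, which does not depend on $h^z$. We call $\bs(t)$ a \emph{solution in the field} $\bp(t)$ if $\dot\bs=\mathbf B(\bs,\bs-\bp)$. Its length is conserved.

\subsection{Attraction}

\textbf{Lemma 1.} \emph{Suppose that a $T$-periodic field $\bp_*$ admits a $T$-periodic solution of length $\kappa$ with $\overline{s^z}\neq0$. Then it admits exactly two $T$-periodic solutions of that length, an attractor with $\overline{s^z}<0$ and a repeller with the opposite mean. If $\bp-\bp_*$ decays exponentially, exactly one solution of length $\kappa$ in the field $\bp$ tends to the repeller. All others tend exponentially to the attractor.}

We call such a field $\bp_*$ \emph{hyperbolic at $\kappa$}.

\emph{Proof.} Write $s^\pm=s^x\pm is^y$, and similarly for $p^\pm$. The stereographic coordinate $u=s^-/(\kappa-s^z)$ obeys $\dot u=-\kappa u+\frac12(p^-+p^+u^2)$. Hence $u=\chi_1/\chi_2$, where
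\begin{equation}
\dot\chi=\frac12\begin{pmatrix}-\kappa&p^-\\-p^+&\kappa\end{pmatrix}\chi,\qquad \frac{d}{dt}\ln|\chi|^2=-s^z .
\label{eq:spinor}
\end{equation}
For $\bp=\bp_*$, the $T$-periodic solutions $\bs$ correspond to eigenlines of the monodromy matrix, with eigenvalues of modulus $\exp(-T\overline{s^z}/2)$. This matrix has unit determinant, which proves the first claim.

In Floquet coordinates for $\bp_*$, the system with field $\bp$ has the matrix ${\rm diag}(\lambda,-\lambda)$, with ${\rm Re}\,\lambda>0$, plus an exponentially decaying term. Levinson's theorem states that, for any integrable perturbation, such a system has solutions $e^{\lambda t}[(1,0)+o(1)]$ and $e^{-\lambda t}[(0,1)+o(1)]$ \cite{levinson}. Multiples of the second give the exceptional solution. For all others, the ratio $\xi$ of the second component to the first tends to zero. It then obeys $\dot\xi=-2\lambda\xi$ up to an exponentially decaying term, so it decays exponentially. $\square$

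The constant fields $\pm\Omega\be_y$ are hyperbolic at every $\kappa>\Omega$, with attractors $\pm\Omega\be_y-\sqrt{\kappa^2-\Omega^2}\,\be_z$. A target at this point reverses the field. By induction, a chain without a seed comes to rest from almost every initial condition.

\subsection{Exchange of two subsystems and proof of Result 4}

\textbf{Lemma 2.} \emph{Let $\ba$ be a solution in a field $\bp(t)$.}

\emph{(i) The vector $-\ba$ is a solution in the field $\bp-2\ba^\perp$.}

\emph{(ii) Let $\kappa\neq|\ba|$ and $c=\kappa^2-|\ba|^2$. The formulas}
\begin{equation}
\bd=\bb-\ba,\qquad \bj=c\,\bd/|\bd|^2,\qquad \bs=\bj-\ba
\label{eq:exchange}
\end{equation}
\emph{map the solutions $\bb$ of length $\kappa$ in the field $\bp$ bijectively onto the solutions $\bs$ of length $\kappa$ in the field $\bp-2\ba^\perp$. The integral $\int_0^t(b^z-s^z)\,dt'$ is bounded.}

\emph{Proof.} Part (i) follows by substitution. For (ii), use $c=|\bd|^2+2\ba\cdot\bd$ to get $|\bs|^2=|\ba|^2+c=\kappa^2$. The inverse map is $\bb=\ba+c(\ba+\bs)/|\ba+\bs|^2$. Both maps are smooth on the sphere, because $\kappa\neq|\ba|$.

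The terms containing $\bp$ rotate all vectors rigidly, and Eq.~(\ref{eq:exchange}) is covariant under rotations. It is therefore enough to check the time derivatives for $\bp=0$. Then
\begin{equation}
\dot\bd=d^z\ba+b^z\bd-c\,\be_z,\qquad \frac{d}{dt}\ln|\bd|^2=a^z+b^z-j^z=b^z-s^z .
\label{eq:dlog}
\end{equation}
It follows that
\begin{equation}
\frac{d\bj}{dt}=j^z\ba-a^z\bj+j^z\bj-|\bj|^2\be_z=\mathbf B(\ba,\ba)+\mathbf B(\bj-\ba,\bj+\ba).
\end{equation}
Thus $\dot\bs=\mathbf B(\bs,\bs+2\ba)$, as required. The last claim follows from Eq.~(\ref{eq:dlog}), since $|\bd|$ is bounded above and away from zero. $\square$

Since $2\bb\cdot\bd=c+|\bd|^2$, we also have
\begin{equation}
\bs=2(\bb\cdot\bd)\,\bd/|\bd|^2-\bb .
\label{eq:reflect}
\end{equation}
With $\ba'=\bj-\bb$, the pairs $(\ba,\bs)$ and $(\ba',\bb)$ are therefore related by a rotation through $\pi$ about their common sum $\bj$. As a geometric map, this is Adler's recutting of a polygon \cite{adler}.

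To prove Result 4, apply the inverse map to $\bs_\alpha$ successively with $\ba=\bs_{\alpha-1},\dots,\bs_0$. This yields a solution $\bb_\alpha$ of length $\kappa_\alpha$ in the bare field $\Omega\be_y$. For fixed $\bs_0,\dots,\bs_{\alpha-1}$, the map $\bs_\alpha\mapsto\bb_\alpha$ is a diffeomorphism of the sphere. The full map $(\bs_\alpha)\mapsto(\bb_\alpha)$ is triangular, so it is also a diffeomorphism.

\subsection{Proof of Result 1}

\emph{The seed.} We rederive the known motion of one CTC \cite{drummond,carollo} in convenient variables. Write $\bs_0=\Omega\be_y+\varrho\,\be+z\be_z$, with $\be$ a horizontal unit vector and $\varrho\geq\Omega-\kappa_0>0$. Equation~(\ref{eq:mf}) shows that $\be$ is constant. With $q=-\Omega\,\be\cdot\be_y=\Omega\cos\varphi$, it gives
\begin{equation}
\dot\varrho=z\varrho,\qquad \dot z=\varrho(q-\varrho),\qquad \varrho^2+z^2+\omega^2=2q\varrho .
\label{eq:circle}
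\end{equation}
The last relation is $|\bs_0|=\kappa_0$. Hence $\zeta=z+i\varrho$ obeys $\dot\zeta=(\zeta^2+\omega^2)/2$, and
\begin{equation}
w=\frac{\zeta-i\omega}{\zeta+i\omega}=\epsilon\,e^{i(\omega t+\phi)},\qquad \epsilon^2=\frac{q-\omega}{q+\omega}.
\end{equation}
Expanding $\zeta=i\omega(1+w)/(1-w)$ gives Eq.~(\ref{eq:seed}).

\emph{The targets.} Apply Lemma 2 in the field $\Omega\be_y$, with $\ba=\bs_0$ and the stationary solution $\bb=\Omega\be_y-\mu_1\be_z$. Here $c=\mu_1^2+\omega^2$ and $\bd=-\varrho\,\be-(\mu_1+z)\be_z$. Therefore $\ba'=\bj-\bb=-\Omega\be_y-\varrho'\be+z'\be_z$, with
\begin{equation}
\zeta'=z'+i\varrho'=\mu_1-\frac{\mu_1^2+\omega^2}{\mu_1+\zeta},\qquad
\frac{\zeta'-i\omega}{\zeta'+i\omega}=\frac{\mu_1-i\omega}{\mu_1+i\omega}\,w=e^{-2i\delta_1}w .
\end{equation}
So $\ba'(t)$ is $\bs_0(t-t_1)$ rotated through $\pi$ about $\be_z$. The solution $\bs_1=\bb+\ba'-\ba$ is Eq.~(\ref{eq:wave}) for $\alpha=1$. The field behind it is $\bp_2=-\Omega\be_y-2\ba'^\perp=-\bp_1(t-t_1)$. The equation of motion is invariant under time shifts and rotations about $\be_z$, so Eqs.~(\ref{eq:wave}) and (\ref{eq:delay}) follow for all $\alpha$ by induction.

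Inserting Eq.~(\ref{eq:seed}) gives
\begin{equation}
s^z_\alpha=-\mu_\alpha+4\omega\sum_{l\geq1}\epsilon^l\sin(l\delta_\alpha)\cos l[\omega(t-t_{\alpha-1})+\phi-\delta_\alpha].
\label{eq:fourier}
\end{equation}
Equation~(\ref{eq:amplitude}) follows from $\sin\delta_\alpha=\omega/\sqrt{\kappa_\alpha^2-\kappa_0^2}$.

A seed that starts in its ground state has $\varphi=0$ and runs through a great circle in the $yz$ plane. The direction of $\bb-\ba$ then sweeps the angles $\pm\arcsin(\kappa_0/\kappa_1)$ about $\bb$. By Eq.~(\ref{eq:reflect}), $\bs_1$ sweeps twice these angles. By Eq.~(\ref{eq:delay}), the same argument applies to every target, which gives Eq.~(\ref{eq:swing}).

\emph{Convergence.} On the solution (\ref{eq:wave}), $\overline{s^z_\alpha}=-\mu_\alpha<0$. If all earlier targets converge exponentially, so does $\bp_\alpha$. By Lemma 1, target $\alpha$ then converges exponentially from every initial direction but one. By induction and Fubini's theorem, the exceptional initial conditions have measure zero.

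Now let all spins start along $-\be_z$, and assume that the targets before $\alpha$ converge. Apply the inverse of Eq.~(\ref{eq:exchange}) to $\bs_\alpha$ with $\ba=\bs_{\alpha-1},\bs_{\alpha-2},\dots$, for as long as the lengths differ. Each step preserves the initial direction $-\be_z$ and the long-time mean of the $z$ component. The process ends in one of two ways.
\begin{enumerate}
\item It reaches the field $\Omega\be_y$. The exceptional solution is then the fixed point $\Omega\be_y+\mu_\alpha\be_z$.
\item It reaches the field $\bp_{\beta+1}$ behind a target with $\kappa_\beta=\kappa_\alpha$. By Lemma 2(i), the limiting field is hyperbolic at $\kappa_\alpha$, and $-\bs_\beta$ is a solution with positive mean. This is the exceptional solution, and it starts along $+\be_z$.
\end{enumerate}
In both cases the solution that starts along $-\be_z$ is not exceptional, so its mean is negative. The mean of $s^z_\alpha$ is then negative too, and $\bs_\alpha$ tends to the attractor. This completes the proof.

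\section{Seeding by a general periodic field}
\label{app:general}

We prove Result 2. In a field $E_\alpha(t)\be_y$, a solution of length $\kappa$ in the $yz$ plane obeys $\dot\theta=E_\alpha-\kappa\sin\theta$. Suppose $\kappa>\max|E_\alpha|$. The interval $|\theta|\leq\pi/2$ is then mapped strictly into itself, so it contains a periodic solution with $s^z<0$. In particular, $E_1=E$ is hyperbolic at every $\kappa>\kappa_*=\max|E|$.

Assume that $E_\alpha$ is $T$-periodic and hyperbolic at every $\kappa>\kappa_*$. For each such $\kappa$ the attractor is unique, so it is invariant under $x\to-x$ and lies in the $yz$ plane. It corresponds to a simple eigenvalue of the monodromy matrix, so it depends continuously on $\kappa$. Its winding number vanishes for $\kappa>\max|E_\alpha|$, and hence for all $\kappa>\kappa_*$.

Let $\bs_\alpha$ be the attractor at $\kappa_\alpha$. Its angle $\theta_\alpha$ is a periodic real function, and
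\begin{equation}
E_\alpha=\dot\theta_\alpha+\kappa_\alpha\sin\theta_\alpha,\qquad E_{\alpha+1}=\dot\theta_\alpha-\kappa_\alpha\sin\theta_\alpha .
\label{eq:backlund}
\end{equation}
The new field is again hyperbolic at every $\kappa>\kappa_*$. This follows from Lemma 2(ii) for $\kappa\neq\kappa_\alpha$, and from Lemma 2(i) for $\kappa=\kappa_\alpha$. The induction therefore continues, and Lemma 1 gives convergence from almost every initial condition as before.

The solution $\bs_\alpha$ is the unique attractor for $E_\alpha$, and $-\bs_\alpha$ is the unique repeller for $E_{\alpha+1}$. Any period of either field is thus a period of $\theta_\alpha$. The converse follows from Eq.~(\ref{eq:backlund}), so all least periods equal $T$.

Equation~(\ref{eq:backlund}) has the form of the sine-Gordon B\"acklund transformation, and we use its first conservation laws \cite{lamb}. Dropping the index on $\theta$ and $\kappa$,
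\begin{align}
E_\alpha+E_{\alpha+1}&=2\dot\theta,\qquad E_\alpha^2-E_{\alpha+1}^2=4\kappa\dot\theta\sin\theta,\\
\Big(\dot E_\alpha^2-\tfrac14E_\alpha^4\Big)-\Big(\dot E_{\alpha+1}^2-\tfrac14E_{\alpha+1}^4\Big)&=2\kappa\frac{d}{dt}\big(\dot\theta^2\cos\theta\big)-2\kappa^3\dot\theta\sin^3\theta .
\end{align}
All right-hand sides average to zero. Hence $|\overline{E_\alpha}|$, $I_2=\overline{E_\alpha^2}$ and $I_4=\overline{\dot E_\alpha^2}-\frac14\overline{E_\alpha^4}$ do not depend on $\alpha$. In particular $\Var(E_\alpha)=v$. Since $\overline{\dot\theta}=\overline{\dot\theta\sin\theta}=0$, this is Eq.~(\ref{eq:sumrule}).

Let $r_\alpha=\big(\overline{\dot E_\alpha^2}\big)^{1/2}$. For a periodic function,
\begin{equation}
\max E_\alpha^2\leq I_2+\int_0^T|E_\alpha\dot E_\alpha|\,dt\leq I_2+T\sqrt{I_2}\,r_\alpha .
\end{equation}
Also $I_4\leq r_1^2-I_2^2/4$ by the Cauchy--Schwarz inequality. Therefore
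\begin{equation}
r_\alpha^2\leq I_4+\tfrac14I_2\max E_\alpha^2\leq r_1^2+\tfrac T4I_2^{3/2}r_\alpha,
\end{equation}
which implies $r_\alpha\leq M$. Finally, integration by parts and $\Var(\sin\theta)\leq\Var(\theta)$ give
\begin{equation}
v=\overline{(E_\alpha-\overline{E_\alpha})(\dot\theta+\kappa\sin\theta)}\leq(r_\alpha+\kappa\sqrt v)\sqrt{\Var(\theta)} .
\end{equation}
This proves Eq.~(\ref{eq:lower}).

\section{Exact solution at finite size}
\label{app:finite}

\subsection{Reordering the chain}

Let $\alpha$ and $\beta$ be neighbors. The operator $\hat R_{\alpha\beta}$ is Hermitian and unitary, and it commutes with $\hat{\mathbf S}_\alpha+\hat{\mathbf S}_\beta$. It is the $SU(2)$-invariant $R$ matrix of Ref.~\cite{krs} at zero spectral parameter. We have
\begin{equation}
i(\hat{\mathbf S}_\alpha\times\hat{\mathbf S}_\beta)^z=[\hat{\mathbf S}_\alpha\cdot\hat{\mathbf S}_\beta,\hat S^z_\alpha].
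\end{equation}
The operator $\hat S^z_\alpha$ changes $J$ by at most one, and $\hat{\mathbf S}_\alpha\cdot\hat{\mathbf S}_\beta$ is a function of $J$. The commutator thus changes $J$ by exactly one, and anticommutes with $\hat R_{\alpha\beta}$. All other terms of $\hat H$ in Eq.~(\ref{eq:HG}), and the jump operator, contain the two spins only through their sum. Conjugation by $\hat R_{\alpha\beta}$ therefore gives the master equation in which $\alpha$ and $\beta$ have traded places along the waveguide.

\subsection{A single pair}

Consider two spins $S$, labeled 1 and 2, with total spin $\hat{\mathbf P}$. The vectors
\begin{equation}
|e_J\rangle=(i\gamma\hat S^-_1/\Omega)^J|0\rangle,\qquad J=0,\dots,2S,
\end{equation}
are nonzero because the singlet has full Schmidt rank. They have $P^z=-J$ and are annihilated by $\hat P^-$. Since there are $2S+1$ multiplets, they form an orthogonal basis of $\ker\hat P^-$. On this kernel $\hat S^-_2=-\hat S^-_1$, so Eq.~(\ref{eq:HG}) gives
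\begin{equation}
\hat G|e_J\rangle=-\frac{i\Omega}2\hat P^+\big(|e_J\rangle-|e_{J+1}\rangle\big),\qquad
\hat P^-\hat G|e_J\rangle=-i\Omega\big(J|e_J\rangle-(J+1)|e_{J+1}\rangle\big),
\label{eq:Ge}
\end{equation}
with $|e_{2S+1}\rangle=0$. The state (\ref{eq:dark}) is $|D\rangle\propto\sum_J|e_J\rangle$. The first relation telescopes, so $\hat G|D\rangle=\hat P^-|D\rangle=0$. By the second, $\hat P^-\hat G$ has the simple eigenvalues $-i\Omega r$ on $\ker\hat P^-$, with eigenvectors
\begin{equation}
\sum_J\binom Jr|e_J\rangle,\qquad r=0,\dots,2S .
\label{eq:eigvec}
\end{equation}
All coefficients are nonnegative, so none of these vectors is orthogonal to $|D\rangle$.

We now show that $|D\rangle$ attracts every state of the pair. Let $\hat Q=1-|D\rangle\langle D|$ and $\hat Q(t)=e^{t\mathcal L^\dagger}\hat Q$. Stationarity of $|D\rangle$ gives $0\leq\hat Q(t)\leq\hat Q$. Thus $\hat Q(t)$ decreases to a limit with $\mathcal L^\dagger\hat Q_\infty=0$.

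Suppose $\hat Q_\infty\neq0$, and put $\hat Y=\|\hat Q_\infty\|-\hat Q_\infty\geq0$. Its kernel $\mathcal K$ is nonzero and orthogonal to $|D\rangle$, and
\begin{equation}
\hat G^\dagger\hat Y+\hat Y\hat G+\gamma\hat P^+\hat Y\hat P^-=0 .
\end{equation}
Taking the expectation in a vector of $\mathcal K$ shows that $\hat P^-\mathcal K\subset\mathcal K$. Applying the identity to such a vector then shows that $\hat G\mathcal K\subset\mathcal K$. Since $\hat P^-$ is nilpotent, $\mathcal K\cap\ker\hat P^-$ is nonzero. It is invariant under $\hat P^-\hat G$, so it contains one of the vectors (\ref{eq:eigvec}). This contradicts orthogonality to $|D\rangle$.

Hence $\hat Q(t)\leq\hat Q/2$ at some finite time, and $\hat Q(t)$ decays exponentially. The operator $\hat W=\int_0^\infty\hat Q(t)\,dt$ therefore exists, and
\begin{equation}
\mathcal L^\dagger\hat W=-\hat Q,\qquad c_1\hat Q\leq\hat W\leq c_2\hat Q
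\label{eq:W}
\end{equation}
for some $c_1,c_2>0$.

Apply this result to two copies of the seed and trace out the second. It follows that every state of the isolated seed relaxes to
\begin{equation}
\sigma_\infty\propto(i\Omega+\gamma\hat S^-_0)^{-1}(-i\Omega+\gamma\hat S^+_0)^{-1},
\label{eq:sigma}
\end{equation}
the steady state of Ref.~\cite{puri}.

\subsection{Proof of Result 3}

(a) Conjugating successively by $\hat R_{01},\dots,\hat R_{0n}$ moves the seed to the end of the chain. In this order, every term of $\hat G$ that connects a pair to a later subsystem contains the pair's lowering operator $\hat P^-_k$, which annihilates $|D_k\rangle$. The pair's own part of $\hat G$ annihilates $|D_k\rangle$ as well. Hence
\begin{equation}
\hat G\hat V=\hat V\hat G_0,\qquad \hat S^-\hat V=\hat V\hat S^-_0,
\end{equation}
where $\hat G_0$ belongs to the isolated seed. This proves (a).

(b) Keep the seed at the end. The projector $\hat V\hat V^\dagger$ becomes $\prod_k(1-\hat Q_k)$, so it suffices to bound $\sum_kx_k$, where $x_k=\langle\hat Q_k\rangle$. Only finitely many pair sizes lie below a given bound, so $c_1$ and $c_2$ can be chosen common to all pairs.

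Both $\hat W_k$ and $\hat P^-_k$ annihilate $|D_k\rangle$. Thus, for $l<k$,
\begin{equation}
\hat P^+_l[\hat W_k,\hat P^-_k]=\hat Q_l\hat P^+_l[\hat W_k,\hat P^-_k]\hat Q_k .
\end{equation}
Let $K>0$ be a common bound on $2\gamma\|\hat P^+_l\|\,\|[\hat W_k,\hat P^-_k]\|$. Equations~(\ref{eq:heis}) and (\ref{eq:W}) and the Cauchy--Schwarz inequality give
\begin{equation}
\frac{d\langle\hat W_k\rangle}{dt}\leq-x_k+K\sqrt{x_k}\sum_{l<k}\sqrt{x_l}
\leq-\frac{x_k}2+\frac{K^2}2\sum_{l<k}2^{k-l}x_l .
\end{equation}
Choose $\eta=1/(2+4K^2)$, so that $K^2\sum_{i\geq1}(2\eta)^i=1/2$. Then $F=\sum_k\eta^k\langle\hat W_k\rangle$ obeys
\begin{equation}
\dot F\leq-\frac14\sum_k\eta^kx_k\leq-\frac F{4c_2},\qquad F(0)\leq c_2 .
\end{equation}
Consequently $\sum_kx_k\leq(c_2/c_1)\,\eta^{-n/2}e^{-t/4c_2}$, which implies Eq.~(\ref{eq:front}). Every steady state is thus supported on the range of $\hat V$. By (a) and Eq.~(\ref{eq:sigma}), it equals $\rho_\infty=\hat V\sigma_\infty\hat V^\dagger$.

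(c) Trace out all pairs after $k$, since they do not affect pair $k$. Move the seed behind the first $k-1$ pairs with the unitary $\hat R_{01}\cdots\hat R_{0,2k-2}$. This unitary commutes with every operator of pair $k$. The steady state becomes $\hat\Pi\otimes\rho^{(3)}_\infty$. Here $\hat\Pi$ projects on $|D_1\rangle\cdots|D_{k-1}\rangle$, and $\rho^{(3)}_\infty$ is the steady state of the seed followed by pair $k$ alone.

Let $\mathcal L^{(3)}$ be the generator of these three subsystems. As in (a), the reordered generator maps $\hat\Pi\otimes\hat Z$ to $\hat\Pi\otimes\mathcal L^{(3)}\hat Z$ for every operator $\hat Z$. A time-ordered correlation function is obtained from the steady state by alternating time evolution with left or right multiplication by operators of pair $k$, and taking the trace. The factor $\hat\Pi$ is unchanged at each step. This proves (c).

\section{Large-$N_\alpha$ limit of the correlations}
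\label{app:corr}

By Result 3(c), it suffices to treat the seed and one pair, with $\gamma S\to\kappa>\Omega$ and $\mu=\sqrt{\kappa^2-\Omega^2}$. We take the classical limit of each ingredient of
\begin{equation}
\rho_\infty=\hat R_{01}\hat R_{02}\big(\sigma_\infty\otimes|D\rangle\langle D|\big)\hat R_{02}\hat R_{01}.
\end{equation}

\emph{The seed.} Since $\kappa_0<\Omega$, the Neumann series of the inverses in Eq.~(\ref{eq:sigma}) converge uniformly for small $\gamma$. The limiting distribution on the sphere thus has density proportional to $|i\Omega+s_0^-|^{-2}=\varrho^{-2}$.

The triple $(\varrho,\varphi,z)$ of Appendix~\ref{app:thermo} is a system of cylindrical coordinates. Let $\psi$ be the angle on the circle (\ref{eq:circle}), oriented so that $\dot\psi=\varrho$. The distribution is proportional to
\begin{equation}
\varrho^{-2}\,\delta\big((\varrho-q)^2+z^2-q^2+\omega^2\big)\,\varrho\,d\varrho\,dz\,d\varphi\;\propto\;\frac{d\psi\,d\varphi}{\varrho}=dt\,d\varphi .
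\end{equation}
All orbits have the same period. So $\varphi$ and the phase $\phi$ are independent and uniform, with $\varphi$ restricted by $\Omega\cos\varphi\geq\omega$.

\emph{The dark state.} Vandermonde's identity gives $\Tr[(\hat S^+)^J(\hat S^-)^J]=(J!)^2\binom{2S+J+1}{2J+1}$ for a single spin $S$. Therefore
\begin{equation}
\frac{\langle e_J|e_J\rangle}{\langle e_{J-1}|e_{J-1}\rangle}=\frac{2J}{2J+1}\,\frac{\gamma^2[(2S+1)^2-J^2]}{4\Omega^2}.
\end{equation}
Fix a small $h>0$ and let $\gamma\to0$. For $\gamma J\leq2\mu-h$, this ratio exceeds a constant greater than one, apart from a bounded number of initial values that exceed $1/2$. For $\gamma J\geq2\mu+h$, it stays below a constant smaller than one. Hence $s^z_1+s^z_2=-\gamma J$ concentrates at $-2\mu$, and the norm of $\sum_J|e_J\rangle$ diverges.

Since $(i\Omega+\hat s^-_1)\sum_J|e_J\rangle=i\Omega|0\rangle$, we get $\|(i\Omega+\hat s^-_1)|D\rangle\|\to0$. Together with $\hat P^-|D\rangle=0$, this gives $\bs_1^\perp=-\bs_2^\perp=\Omega\be_y$ in the limit. Each $z$ component is then $\pm\mu$, and their sum is $-2\mu$. The dark state thus concentrates at the point $\bb_1=\Omega\be_y-\mu\be_z$, $\bb_2=-\Omega\be_y-\mu\be_z$.

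\emph{The exchange operator.} Let $\hat\bj=\hat\bs_0+\hat\bs_\alpha$, and let $\hat\bs$ be either of these two spins. Conjugation by $\hat R_{0\alpha}$ keeps the part of $\hat\bs$ that conserves $J$ and reverses the sign of the rest. The projection theorem for vector operators gives
\begin{equation}
\hat R_{0\alpha}\,\hat\bs\,\hat R_{0\alpha}=2\,\frac{\hat\bs\cdot\hat\bj}{\hat\bj^{\,2}}\,\hat\bj-\hat\bs .
\end{equation}
The spectrum of $\hat\bj^{\,2}$ stays in a compact interval away from zero, because $\kappa\neq\kappa_0$. Its inverse is therefore uniformly approximated by polynomials. So $\hat R_{0\alpha}$ acts on limiting distributions as the rotation through $\pi$ about $\bj$. By Eq.~(\ref{eq:reflect}), this is the map $(\ba',\bb)\mapsto(\ba,\bs)$.

By the construction in Appendix~\ref{app:thermo}, the two rotations send $(\bs_0(t-t_2),\bb_1,\bb_2)$ to the point $(\bs_0,\bs_1,\bs_2)(t)$ of Eq.~(\ref{eq:wave}). Thus $\rho_\infty$ converges to the mixture of these solutions with uniform $\varphi$ and $\phi$.

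Finally, write
\begin{equation}
\tfrac12\{\hat X,\rho_\infty\}=\tfrac14\big[(1+\hat X)\rho_\infty(1+\hat X)-(1-\hat X)\rho_\infty(1-\hat X)\big]
\end{equation}
and apply the limit of Appendix~\ref{app:master} to both positive operators. Then $C_\alpha(t)$ converges to the classical covariance of $m^z_\alpha(t)$ and $m^z_\alpha(0)$ in this mixture. Evaluating it with Eq.~(\ref{eq:fourier}) gives Eq.~(\ref{eq:corr}).

\section{Attenuation for reciprocal coupling}
\label{app:reciprocal}

In the model of Ref.~\cite{seeding}, all subsystems have equal size and equal $\kappa$, and $L_{\rm int}=(\Gamma/\sum_\alpha S_\alpha)\mathcal D[\hat S^-]$. Take $n$ targets with a common drive $0<\Omega_B<\kappa$, and start all atoms in the ground state. The spins remain in the $yz$ plane, and the targets share one angle $\theta$. With $g=\Gamma/(n+1)$, the mean-field equations in Appendix B of Ref.~\cite{seeding} reduce to
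\begin{equation}
\dot\theta=\Omega_B-(\kappa+ng)\sin\theta-g\sin\theta_0,\qquad \theta(0)=0 .
\end{equation}
The solution lies between those obtained by replacing $\sin\theta_0$ with $\pm1$. These converge to $\arcsin y_\mp$, where $y_\pm=(\Omega_B\pm g)/(\kappa+ng)\in(-1,1)$. The long-time range of $m^y_\alpha=\sin\theta$ is therefore at most
\begin{equation}
y_+-y_-=\frac{2g}{\kappa+ng}<\frac2n .
\end{equation}
For $n\geq2$ we have $|y_\pm|\leq\max(\Omega_B/\kappa,1/2)$. The ranges of $\theta$ and $m^z_\alpha$ are thus also $O(1/n)$, uniformly in $\Gamma$ and in the drive of the seed.

\end{document}
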